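\documentclass[letterpaper,11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}

\newcommand{\p}{\mathbf{Pr}}
\newcommand{\E}{\mathbb{E}}

\title{The F\"uredi--Kahn--Seymour Conjecture\\ for every edge size but four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1993 F\"uredi, Kahn and Seymour conjectured that for every fractional matching $x$ of a hypergraph, some random matching contains each edge $e$ with probability $x_e/(|e|-1+1/|e|)$. This is a Shannon-type bound on the fractional chromatic number of the line graph, and projective planes show that it would be best possible. We construct, in every hypergraph, a random matching that achieves the conjectured probability simultaneously for all edges of size other than four. An edge of size four receives $x_e/3.5$ in place of $x_e/3.25$. Our starting point is a clique-averaged form of the fractional relaxation of Reed's $\omega$, $\Delta$, $\chi$ conjecture, in the spirit of the superlocal bound of Edwards and King.
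\end{abstract}

\section{Introduction}

All graphs and hypergraphs are finite. The edges of a hypergraph $H$ are nonempty, and they may be repeated and have different sizes. The {\em line graph} $L(H)$ has the edges of $H$ as its vertices, two being adjacent if they intersect, so its stable sets are the matchings of $H$. A {\em fractional matching} is a nonnegative weighting $x$ of the edges with $\sum_{e\ni v}x_e\leq 1$ for every vertex $v$. In a graph $G$ we write $N(v)$ and $\tilde N(v)$ for the open and closed neighbourhoods of $v$, $G|S$ for the subgraph induced by $S$, and $\chi_f(G)$ for the fractional chromatic number. For a weighting $p$ and a set $S$ we abbreviate $\sum_{v\in S}p_v$ to $p(S)$.

Shannon's Theorem \cite{shannon} says that a multigraph of maximum degree $\Delta$ can be edge-coloured with at most $\frac32\Delta$ colours. Our subject is its fractional analogue for hypergraphs, in which the role of $\frac32$ is played by
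$$g(r):=r-1+\frac1r.$$
F\"uredi \cite{furedi} proved that the fractional matching number of an $r$-uniform hypergraph is at most $g(r)$ times its matching number. Equality holds for a projective plane of order $r-1$. F\"uredi, Kahn and Seymour \cite{fks} proposed a local strengthening, in which each edge is charged only for its own size.

\begin{conjecture}[F\"uredi--Kahn--Seymour Conjecture]\label{con:fks}
For every hypergraph, every fractional matching $x$ and all nonnegative edge weights $w$, there is a matching $M$ with
$$\sum_{e\in M}g(|e|)\,w_e\ \geq\ \sum_e w_ex_e.$$
\end{conjecture}

By linear programming duality, this asks for a random matching that contains each edge $e$ with probability at least $x_e/g(|e|)$.

The conjecture was proved in \cite{fks} for uniform hypergraphs, for intersecting hypergraphs, and for constant weights. Chan and Lau \cite{chanlau} gave an algorithmic proof of the uniform case, and Bansal and Harris \cite{bh} settled the case in which all edges have size at most three. For general hypergraphs, Brubach, Sankararaman, Srinivasan and Xu \cite{bssx} obtained the bound with $r+o(r)$ in place of $g(r)$, and Anegg, Angelidakis and Zenklusen \cite{aaz} obtained it with $|e|-(|e|-1)x_e$ in place of $g(|e|)$. The best general coefficient depending only on $r$ that we know of is $r-\frac{r}{r^2+r-1}$, also from \cite{bh}. Its distance from $g(r)$ tends to $1$.

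We reach the conjectured coefficient for every size but one. Let
$$g^*(r):=g(r)\ \textrm{ for } r\neq4,\qquad g^*(4):=g(4)+\tfrac14=\tfrac72.$$

\begin{theorem}\label{thm:main}
For every fractional matching $x$ of a hypergraph there is a random matching $M$ such that $\p(e\in M)=x_e/g^*(|e|)$ for every edge $e$.
\end{theorem}

\begin{theorem}\label{thm:cor}
Conjecture \ref{con:fks} holds for every hypergraph with no edge of size four, and it holds for all hypergraphs with $g^*$ in place of $g$. Moreover, every hypergraph $H$ satisfies
$$\chi_f(L(H))\ \leq\ \max_{v\in V(H)}\ \sum_{e\ni v}g^*(|e|).$$
\end{theorem}

The first sentence of Theorem \ref{thm:cor} follows from Theorem \ref{thm:main} by taking expectations. For the second, let $m$ be the maximum on the right and use $x_e=g^*(|e|)/m$. We do not prove Conjecture \ref{con:fks} in full: the additive $\frac14$ at size four remains, and we explain its origin in Section \ref{sec:conc}.

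\subsection{The clique-averaged bound}

Our method comes from vertex colouring. Reed \cite{reed} conjectured that every graph satisfies $\chi\leq\lceil\frac12(\Delta+1+\omega)\rceil$, and he proved the fractional relaxation (see \cite{mr}). McDiarmid observed that the fractional bound can be evaluated one neighbourhood at a time (see \cite{mr,king}). Edwards and King \cite{ek} showed that it can be averaged over the two ends of an edge, applied such bounds to line graphs of multigraphs, and proposed averaging over a whole clique. We use a harmonic average over cliques, and we allow each vertex to be available only part of the time.

\begin{theorem}[Clique-averaged bound]\label{thm:clique}
Let $G$ be a graph, let $U$ be a random subset of $V(G)$, and let $p$ be a positive weighting of $V(G)$. Suppose that the numbers
$$s_v:=2\,\p(v\in U)-p(\tilde N(v))$$
are positive, and that $\sum_{v\in K}p_v/s_v\leq1$ for every clique $K$. Then there is a random stable set $S\subseteq U$ with $\p(v\in S)=p_v$ for every $v$.
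\end{theorem}

Taking $U=V(G)$ and $p_v=2/(\Delta+1+\omega)$ recovers the fractional relaxation of Reed's Conjecture.

To prove Theorem \ref{thm:main} we build the matching one edge size at a time, from largest to smallest. For each size $r\geq3$ we apply Theorem \ref{thm:clique}, where $U$ consists of the edges that miss the matching built so far. The cliques of the line graph are the intersecting families. Those with no common vertex, projective planes among them, satisfy the hypothesis of Theorem \ref{thm:clique} with the conjectured probabilities. Stars can violate it, but only slightly. We make up their shortfall by letting their edges occasionally evict an edge of size $r+1$, to which we have given a small surplus in advance.

We prove Theorem \ref{thm:clique} in Section \ref{sec:clique}, and in Section \ref{sec:ineq} we prove two inequalities that let us check its hypothesis. Section \ref{sec:large} deals with edges of size at least three. Section \ref{sec:small} deals with the rest, using Edmonds' matching polytope theorem, which is the only external result that we need.

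\section{Proving the clique-averaged bound}\label{sec:clique}

We use Reed's fractional colouring algorithm \cite{mr}, as Edwards and King do, except that the maximum stable sets are not chosen uniformly. The following lemma is the weighted form of the inequality on which that algorithm rests; compare \cite[\S2]{ek}.

\begin{lemma}\label{lem:exp}
Let $\lambda$ be a positive weighting of $V(G)$ with $\lambda(K)\leq1$ for every clique $K$. Choose a maximum stable set $S$ of $G$ with probability proportional to $\prod_{u\in S}\lambda_u$. Then every vertex $v$ satisfies
$$\E(|S\cap N(v)|)+(1+1/\lambda_v)\,\p(v\in S)\ \geq\ 2.$$
\end{lemma}

\begin{proof}
Condition on $S\setminus\tilde N(v)$, and let $W$ be the set of vertices in $\tilde N(v)$ with no neighbour in this set. Then $v\in W$, and $S\cap\tilde N(v)$ is a maximum stable set of $G|W$. If $W$ is not a clique, this stable set has at least two vertices, so $|S\cap N(v)|\geq2$. If $W$ is a clique, then $S$ contains exactly one of its vertices, and this is $v$ with probability $\lambda_v/\lambda(W)$. In that case the conditional value of the left side is $1+1/\lambda(W)\geq2$.
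\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clique}]
Let $\lambda_v=p_v/s_v$. We run the following procedure, in which $c_v$ is the amount of colour received by $v$ and $T$ is the total amount used.
\begin{enumerate}
\item Start with $i=0$, $T=0$, and $c_v=0$ for all $v$.
\item Let $X_i=\{v: c_v<p_v\}$. Define a random stable set $S_i$ by sampling $U$ and then choosing a maximum stable set of $G|(U\cap X_i)$ as in Lemma \ref{lem:exp}.
\item Let $t_i\leq1-T$ be as large as possible subject to $c_v+t_i\p(v\in S_i)\leq p_v$ for all $v$. Add $t_i\p(v\in S_i)$ to each $c_v$, and add $t_i$ to $T$.
\item Stop if $T=1$. Otherwise increase $i$ by one and return to Step 2.
\end{enumerate}
Every iteration but the last removes a vertex from $X_i$, so the procedure ends. Let $S=S_i$ with probability $t_i$, where the index is chosen independently of $U$. Then $S\subseteq U$, and $\p(v\in S)$ is the final value of $c_v$, which is at most $p_v$.

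Suppose that $c_v<p_v$ at the end. Then $v\in X_i$ for all $i$, so Lemma \ref{lem:exp} applies to $v$ whenever $v\in U$. Averaging over $U$ and $i$ gives
$$2\,\p(v\in U)\ \leq\ c(N(v))+(1+1/\lambda_v)c_v\ <\ p(\tilde N(v))+s_v\ =\ 2\,\p(v\in U),$$
a contradiction.
\end{proof}

\section{Some inequalities for intersecting families}\label{sec:ineq}

The first inequality is where $g$ enters the proof. It goes back to F\"uredi, Kahn and Seymour \cite{fks}; we include a proof for completeness.

\begin{lemma}\label{lem:int}
Let $r\geq2$, and let $K$ be a nonempty family of pairwise intersecting $r$-sets with no common vertex. Then every nonnegative weighting $y$ of $K$ satisfies
$$y(K)^2\ \leq\ \frac{g(r)}{r}\sum_{e,f\in K}|e\cap f|\,y_ey_f .$$
\end{lemma}

\begin{proof}
Write $h_u=\sum_{e\ni u}y_e$, so that the double sum equals $\sum_uh_u^2$. Choose $y$ minimizing this sum subject to $y(K)=1$, and let $m$ be the minimum. Suppose for a contradiction that $m<r^2/(r^2-r+1)$, or equivalently that
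\begin{equation}\label{eq:contra}
m-1<\frac{r-1}{r^2}\,m.
\end{equation}
By minimality, $\sum_{u\in e}h_u$ takes the same value for all $e$ with $y_e>0$, and averaging shows that this value is $m$. Hence some vertex $v$ has $h:=h_v\geq m/r$.

Define vectors $\mathbf a$ and $\mathbf b$, indexed by the vertices $u\neq v$, by $\mathbf a_u=\sum_{e\ni u,v}y_e$ and $\mathbf b_u=h_u-\mathbf a_u$. Sum the equations $y_e\sum_{u\in e}h_u=y_em$ over the edges containing $v$, and then over the other edges. This gives
$$h^2+\|\mathbf a\|^2+\mathbf a\cdot\mathbf b=mh,\qquad \mathbf a\cdot\mathbf b+\|\mathbf b\|^2=m(1-h).$$
Since $K$ is intersecting, $\mathbf a\cdot\mathbf b\geq h(1-h)$. Therefore
\begin{equation}\label{eq:norms}
\|\mathbf a\|^2\leq h(m-1),\qquad \|\mathbf b\|^2\leq(1-h)(m-h).
\end{equation}

Some $f\in K$ avoids $v$. It meets every edge through $v$, so $\sum_{u\in f}\mathbf a_u\geq h$ and hence $\|\mathbf a\|^2\geq h^2/r$. Thus $h\leq r(m-1)<m(1-1/r)<1$. The Cauchy--Schwarz inequality and (\ref{eq:norms}) now give $h(1-h)\leq(m-1)(m-h)$, which rearranges to
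$$h(m-h)\leq m(m-1).$$
But $m/r\leq h\leq m(1-1/r)$, so $h(m-h)\geq m^2(r-1)/r^2$. This contradicts (\ref{eq:contra}).
\end{proof}

The second inequality converts a bound of this kind into the hypothesis of Theorem \ref{thm:clique}. On a first reading it may help to take all $q_e$ and $Q_e$ equal, in which case (ii) holds automatically.

\begin{lemma}\label{lem:conv}
Let $K$ be a finite set with positive weightings $x$, $q$ and $Q$, and let $\gamma>\frac12$. Let $c_{ef}=c_{fe}\geq1$ for $e,f\in K$. Suppose that
\begin{itemize}
\item[(i)] $y(K)^2\leq\gamma\sum_{e,f}c_{ef}y_ey_f$ for every nonnegative $y$; and
\item[(ii)] for all $e,f\in K$, the numbers $\mu=\sqrt{q_f/Q_e}$ and $\nu=\sqrt{q_e/Q_f}$ satisfy
$$(\mu+\nu)^2+\frac{(\mu-\nu)^2}{2\gamma-1}\leq4.$$
\end{itemize}
If $0<p_e\leq q_ex_e$ and $s_e+p(K)\geq2\gamma Q_e\sum_fc_{ef}x_f$ for all $e\in K$, then every $s_e$ is positive and $\sum_{e\in K}p_e/s_e\leq1$.
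\end{lemma}

\begin{proof}
Increasing $p$ while keeping each $s_e+p(K)$ fixed only strengthens the conclusion, so assume that $p_e=q_ex_e$. Take any nonnegative $z$, and put $\zeta_e=z_e\sqrt{q_eQ_e}$. For $e,f\in K$ we have
$$\sqrt{q_eq_f}\,(z_e+z_f)=\mu\zeta_e+\nu\zeta_f=\tfrac{\mu+\nu}2(\zeta_e+\zeta_f)+\tfrac{\mu-\nu}2(\zeta_e-\zeta_f).$$
So by (ii) and the Cauchy--Schwarz inequality,
\begin{align}
q_eq_f(z_e+z_f)^2&\leq(\zeta_e+\zeta_f)^2+(2\gamma-1)(\zeta_e-\zeta_f)^2\nonumber\\
&=2\gamma(\zeta_e-\zeta_f)^2+4\zeta_e\zeta_f.\label{eq:pair}
\end{align}
Using $c_{ef}\geq1$, then (i) with $y_e=x_e\zeta_e$, and then (\ref{eq:pair}), we obtain
\begin{align*}
\sum_ep_ez_e^2\big(s_e+p(K)\big)&\geq2\gamma\sum_{e,f}c_{ef}x_ex_f\zeta_e^2
=\gamma\sum_{e,f}c_{ef}x_ex_f\big((\zeta_e-\zeta_f)^2+2\zeta_e\zeta_f\big)\\
&\geq\sum_{e,f}x_ex_f\big(\gamma(\zeta_e-\zeta_f)^2+2\zeta_e\zeta_f\big)\\
&\geq\frac12\sum_{e,f}p_ep_f(z_e+z_f)^2
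=p(K)\sum_ep_ez_e^2+\Big(\sum_ep_ez_e\Big)^2.
\end{align*}
Thus $\sum_ep_es_ez_e^2\geq(\sum_ep_ez_e)^2$. Taking $z$ supported on one element shows that $s_e\geq p_e>0$. Taking $z_e=1/s_e$ then completes the proof.
\end{proof}

\section{Matching edges of size at least three}\label{sec:large}

Fix a hypergraph and a fractional matching $x$. We may assume that every $x_e$ is positive. We call an edge of size $r$ an {\em $r$-edge}, and we write
$$a_r:=1/g^*(r),\qquad \varphi_r(u):=\sum_{e\ni u,\ |e|=r}x_e.$$
The sequence $a_1,a_2,\ldots$ is $1,\frac23,\frac37,\frac27,\frac5{21},\frac6{31},\ldots$, and it is decreasing. If a random matching contains an edge with greater probability than we want, we can correct this by deleting the edge with a suitable independent probability. We call this {\em thinning}.

We now specify the surplus. Let
$$\tau_3=\tfrac1{15},\qquad\tau_4=\tau_5=0,\qquad\tau_r=\frac2{(r-1)^4}\ \textrm{ for } r\geq6.$$
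For an $r$-edge $e$ with $r\geq3$, define
\begin{equation}\label{eq:k}
\sigma(e):=\sum_{u\in e}\varphi_{r-1}(u),\qquad k_e:=\min\Big\{\frac{5\sigma(e)}{6r},\ \tau_r\Big\}.
\end{equation}
The number $k_e$, which is at most $\frac1{15}$, will bound the probability that $e$ is evicted. A random matching $M$ is {\em $r$-good} if it uses only edges of size at least $r$, and
$$\p(e\in M)=\frac{a_rx_e}{1-k_e}\ \textrm{ if } |e|=r,\qquad \p(e\in M)=a_{|e|}x_e\ \textrm{ if } |e|>r.$$

\begin{proposition}\label{prop:step}
Let $r\geq3$. If there is an $(r+1)$-good random matching, then there is an $r$-good one.
\end{proposition}

The empty matching is $r$-good for large $r$, so this gives a $3$-good random matching. For the rest of the section we fix $r\geq3$ and an $(r+1)$-good random matching $M$. We set
$$a=a_r,\qquad A=\frac{a_r}{1-\tau_r},\qquad\beta=\frac{a_{r+1}}{1-\tau_{r+1}},\qquad
D=\begin{cases}0&\textrm{if } r\in\{3,4\},\\ 2/r^3&\textrm{if } r\geq5.\end{cases}$$

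\begin{lemma}\label{lem:const}
We have
\begin{equation}\label{eq:c1}
a_{r+2}\leq\beta\leq\frac1r,\qquad A\leq2\beta,\qquad a+(r-1)\beta\leq1+D,\qquad D\leq\frac a{11}.
\end{equation}
If $r\geq5$, then also
\begin{equation}\label{eq:c2}
\tau_r\leq0.0032,\qquad\beta\geq\frac{30}{31r},\qquad\beta\leq A\leq\frac54\beta,\qquad a_{r+2}\leq1.1r(\beta-a_{r+2}).
\end{equation}
\end{lemma}

\begin{proof}
The triple $(a,A,\beta)$ is $(\frac37,\frac{45}{98},\frac27)$ for $r=3$ and $(\frac27,\frac27,\frac5{21})$ for $r=4$, and (\ref{eq:c1}) is immediate. Let $r\geq5$. Then $\tau_r\leq2/5^4=0.0032$. Since $ra_{r+1}=1-\frac1{r^2+r+1}$ and $\tau_{r+1}=\frac2{r^4}\leq\frac1{r^2+r+1}$, we have $\frac{30}{31}\leq r\beta\leq1$. Since $a>1/r$, it follows that $\beta\leq A$ and $D\leq a/11$. Next,
$$\frac A\beta\leq\frac{g(r+1)}{g(r)(1-\tau_r)}\leq\frac{1+5/21}{0.9968}<\frac54.$$
A direct calculation gives $a_r+(r-1)a_{r+1}=1+\frac{2(r-1)}{r^4+r^2+1}$, so
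$$a+(r-1)\beta-1\leq\frac{2(r-1)}{r^4}+(r-1)\beta\tau_{r+1}\leq\frac2{r^3}.$$
Finally, $\beta\geq a_{r+1}>a_{r+2}$ and
\[
\frac{a_{r+2}}{a_{r+1}-a_{r+2}}=\frac{g(r+1)}{g(r+2)-g(r+1)}\leq\frac{31r/30}{41/42}<1.1r.\qedhere
\]
\end{proof}

For a vertex $u$, write $\varphi_u=\varphi_r(u)$, $\sigma_u=\varphi_{r-1}(u)$ and $\psi_u=\sum_{j\geq r+2}\varphi_j(u)$. Let $\ell_u$ be the probability that $M$ covers $u$. Since $x$ is a fractional matching,
\begin{equation}\label{eq:ell}
\ell_u\ \leq\ \beta\varphi_{r+1}(u)+a_{r+2}\psi_u\ \leq\ \beta(1-\varphi_u-\sigma_u)-(\beta-a_{r+2})\psi_u .
\end{equation}
Define the {\em saving} at $u$ as
$$d_u:=(\beta-A/2)\varphi_u+(\beta-a_{r+2})\psi_u.$$
It is nonnegative by (\ref{eq:c1}), and (\ref{eq:ell}) gives
\begin{equation}\label{eq:saving}
\ell_u+\tfrac12A\varphi_u\ \leq\ \beta(1-\sigma_u)-d_u.
\end{equation}
In each $r$-edge $e$ choose a vertex of largest saving, and call it the {\em centre} of $e$. The other $r-1$ vertices are the {\em leaves} of $e$. Let $d_e$ be the total saving at the leaves, and put
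$$\delta_e:=\max\{0,D-d_e\},\qquad\xi_e:=\frac{\delta_e}{a-\delta_e},\qquad p_e:=\frac{a(1-\xi_e)x_e}{1-k_e}.$$
Since $\delta_e\leq a/11$, we have $0\leq\xi_e\leq0.1$ and $a\xi_e\leq1.1\delta_e$. Also $0<p_e\leq Ax_e$.

Our first aim is to add each $r$-edge $e$ to $M$ with probability $p_e$. Let $G$ be the line graph of the $r$-edges, let $U$ be the set of $r$-edges that meet no edge of $M$, and define $s_e$ as in Theorem \ref{thm:clique}. Let $K$ be a nonempty clique of $G$, and write $\varphi^K_u=\sum_{f\in K,\,f\ni u}x_f$. The union bound shows that every $e\in K$ satisfies
\begin{equation}\label{eq:budget}
s_e+p(K)\ \geq\ 2-\sum_{u\in e}\big(2\ell_u+A(\varphi_u-\varphi_u^K)\big).
\end{equation}
We treat the two kinds of clique separately.

\begin{lemma}\label{lem:nonstar}
If the edges of $K$ have no common vertex, then $s_e>0$ for all $e\in K$, and $\sum_{e\in K}p_e/s_e\leq1$.
\end{lemma}

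\begin{proof}
We apply Lemma \ref{lem:conv} with
$$c_{ef}=|e\cap f|,\qquad\gamma=\frac{g(r)}r\geq\frac79,\qquad q_e=\frac a{1-k_e},\qquad Q_e=\frac a{1-\frac65k_e}.$$
Condition (i) is Lemma \ref{lem:int}, and clearly $p_e\leq q_ex_e$.

Fix $e\in K$, and let $\Phi=\sum_{f\in K}c_{ef}x_f=\sum_{u\in e}\varphi^K_u$. Note that $\Phi+\sigma(e)\leq r$. By (\ref{eq:budget}) and (\ref{eq:ell}), together with $2\beta\leq2/r$ and $A\leq2/r$,
$$s_e+p(K)\ \geq\ \frac2r\big(\Phi+\sigma(e)\big)\ \geq\ \frac2r\cdot\frac{\Phi}{1-\sigma(e)/r}\ \geq\ 2\gamma Q_e\Phi.$$
The last step uses $\gamma a\leq1/r$ and $\frac65k_e\leq\sigma(e)/r$.

It remains to check (ii). Let $t=k_e+k_f\leq\frac2{15}$. We have
$$1-\tfrac65k_e\ \leq\ \mu^2=\frac{1-\frac65k_e}{1-k_f}\ \leq\ 1-\tfrac65k_e+\tfrac{15}{14}k_f,$$
and symmetrically for $\nu$. Hence $\mu^2+\nu^2\leq2-\frac9{70}t$, and both $\mu$ and $\nu$ lie in $[1-\frac23t,\,1+\frac23t]$. As $1/(2\gamma-1)\leq\frac95$, the left side of (ii) is at most
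\[
2(\mu^2+\nu^2)+\tfrac45(\mu-\nu)^2\ \leq\ 4-\tfrac9{35}t+\tfrac{64}{45}t^2\ \leq\ 4.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:star}
If the edges of $K$ have a common vertex $v$, then $s_e>0$ for all $e\in K$, and $\sum_{e\in K}p_e/s_e\leq1$.
\end{lemma}

\begin{proof}
We may assume that $K$ consists of all $r$-edges through $v$, so $x(K)=\varphi_v^K=\varphi_v$. We apply Lemma \ref{lem:conv} with
$$c_{ef}=1,\qquad\gamma=1,\qquad q_e=\frac{a(1-\xi_e)}{1-k_e},\qquad Q_e=\frac{a-\delta_e}{1-\frac32k_e}.$$
Condition (i) is trivial, and $p_e=q_ex_e$.

Fix $e\in K$. Whether or not $v$ is the centre of $e$, we have $\sum_{u\in e\setminus\{v\}}d_u\geq d_e$. We use (\ref{eq:budget}), with (\ref{eq:ell}) at $v$ and (\ref{eq:saving}) at the other vertices. Since $1-r\beta\geq0$ and $\varphi_v\leq1$, this gives
\begin{align*}
\tfrac12\big(s_e+p(K)\big)&\geq1-r\beta+\beta\varphi_v+\beta\sigma(e)+d_e\\
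&\geq\varphi_v\big(1-(r-1)\beta+\beta\sigma(e)+d_e\big)\\
&\geq\varphi_v\big(a-\delta_e+\beta\sigma(e)\big),
\end{align*}
where the last step uses (\ref{eq:c1}). Moreover,
$$\beta\sigma(e)\ \geq\ \tfrac a2\cdot\tfrac{18}5k_e\ \geq\ \tfrac53ak_e\ \geq\ Q_e-(a-\delta_e).$$
Thus $s_e+p(K)\geq2Q_e\,x(K)$, as required.

For $\gamma=1$, condition (ii) says that $\mu^2+\nu^2\leq2$. Let $Y=(1+\xi_e)(1-\xi_f)$ and $Z=(1+\xi_f)(1-\xi_e)$. Both lie in $[0.9,1.1]$, and $Y+Z=2-2\xi_e\xi_f\leq2$. Since $a/(a-\delta_e)=1+\xi_e$, we have
\begin{align*}
\mu^2+\nu^2&\leq Y\big(1-\tfrac32k_e+\tfrac{15}{14}k_f\big)+Z\big(1-\tfrac32k_f+\tfrac{15}{14}k_e\big)\\
&\leq2-\big(0.9\cdot\tfrac32-1.1\cdot\tfrac{15}{14}\big)(k_e+k_f)\ \leq\ 2.\qedhere
\end{align*}
\end{proof}

We can now add the $r$-edges and make up their shortfall.

\begin{proof}[Proof of Proposition \ref{prop:step}]
By Lemmas \ref{lem:nonstar} and \ref{lem:star}, Theorem \ref{thm:clique} supplies a random matching $S\subseteq U$ with $\p(e\in S)=p_e$. We sample $S$ conditionally on $U$ and add it to $M$. If $r\in\{3,4\}$, then every $\xi_e$ is zero and $\tau_{r+1}=0$, so the result is $r$-good. Assume from now on that $r\geq5$.

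Call an $r$-edge $e$ {\em deficient} if $\delta_e>0$. Its probability must be raised by $a\xi_ex_e/(1-k_e)$. We divide this amount among the leaves of $e$, favouring those that carry little weight. Specifically, a leaf $u$ gets the share
$$\pi_{e,u}:=\frac{1/\varphi_u}{\sum_w1/\varphi_w},$$
where here and below $w$ ranges over the leaves of $e$. Let $\Lambda_e=\sum_w\varphi_w$. The inequality of arithmetic and harmonic means gives
\begin{equation}\label{eq:share}
\pi_{e,u}\leq\min\Big\{1,\ \frac{\Lambda_e}{(r-1)^2\varphi_u}\Big\}.
\end{equation}

We process the pairs $(e,u)$, with $e$ deficient and $u$ a leaf of $e$, one at a time. Let $B$ be the event that no edge of the current matching meets $e$, except possibly an $(r+1)$-edge containing $u$. Toss an independent coin that succeeds with probability
$$t_{e,u}:=\frac{a\xi_ex_e}{1-k_e}\cdot\frac{\pi_{e,u}}{\p(B)}.$$
If it succeeds and $B$ holds, evict the $(r+1)$-edge containing $u$, if there is one, and add $e$. This raises the probability of $e$ by exactly the share assigned to $u$. The only other edges affected are $(r+1)$-edges through $u$. We must show that the coins are well defined and that evictions are rare.

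\vspace{.5em}\noindent{\bf Step 1}: Bounding $\p(B)$.

Write $d_e=\theta D$, so that $0\leq\theta<1$ and $\delta_e=(1-\theta)D$. Throughout the process each $r$-edge $f$ has probability at most $Ax_f$, and the probabilities of larger edges never increase. So the centre of $e$ is covered with probability at most $A$, and a leaf $w\neq u$ with probability at most $\beta+A\varphi_w$. The vertex $u$ is covered by an edge of size other than $r+1$ with probability at most $A\varphi_u+a_{r+2}\psi_u$. Hence
$$\p(B)\ \geq\ 1-A-(r-2)\beta-\sum_w(A\varphi_w+a_{r+2}\psi_w).$$
By Lemma \ref{lem:const} and $A-a=A\tau_r$,
$$1-A-(r-2)\beta\ \geq\ \beta-A\tau_r-D\ \geq\ \frac1r\Big(\frac{30}{31}-0.004-0.08\Big)\ \geq\ \frac{0.88}r.$$
Also $A\leq\frac{10}3(\beta-A/2)$ and $a_{r+2}\leq1.1r(\beta-a_{r+2})$. So the sum over $w$ is at most $1.1rd_e=2.2\theta/r^2\leq0.44\theta/r$. Therefore
$$\p(B)\ \geq\ \frac{0.88}r\Big(1-\frac\theta2\Big).$$

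\vspace{.5em}\noindent{\bf Step 2}: Bounding the coins.

We have $a\xi_e/(1-k_e)\leq1.11\delta_e=2.22(1-\theta)/r^3$. Thus
\begin{equation}\label{eq:coin}
t_{e,u}\leq R_ex_e\pi_{e,u},\qquad\textrm{where }\ R_e:=\frac{2.53}{r^2}\cdot\frac{1-\theta}{1-\theta/2}\leq\frac{2.53}{r^2}.
\end{equation}
In particular $t_{e,u}<1$. Since $\beta-A/2\geq\frac38\beta\geq0.36/r$, we have $\Lambda_e\leq rd_e/0.36=2\theta/(0.36r^2)$. The quadratic $\theta^2-1.175\theta+0.35$ has no real root, so $\theta(1-\theta)\leq0.35(1-\theta/2)$. It follows that
\begin{equation}\label{eq:coin2}
R_e\Lambda_e\ \leq\ \frac{2.53\cdot2\cdot0.35}{0.36\,r^4}\ \leq\ \frac5{r^4}.
\end{equation}

\vspace{.5em}\noindent{\bf Step 3}: Bounding the evictions.

For a vertex $u$, let $t_u$ be the sum of $t_{e,u}$ over the deficient edges $e$ having $u$ as a leaf. By (\ref{eq:share}), (\ref{eq:coin}) and (\ref{eq:coin2}),
$$t_u\leq\frac{2.53\,\varphi_u}{r^2}\leq\frac{5\varphi_u}{6(r+1)}\qquad\textrm{and}\qquad t_u\leq\frac5{r^4(r-1)^2}\leq\frac{\tau_{r+1}}{r+1},$$
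where we have used $r\geq5$. So by (\ref{eq:k}), every $(r+1)$-edge $f$ satisfies $\sum_{u\in f}t_u\leq k_f$. Each coin is independent of the current matching. Therefore processing a pair $(e,u)$ with $u\in f$ multiplies the probability of $f$ by at least $1-t_{e,u}$, and at the end this probability is at least
$$(1-k_f)\cdot\frac{a_{r+1}x_f}{1-k_f}=a_{r+1}x_f.$$
After thinning the $(r+1)$-edges, we have an $r$-good random matching.
\end{proof}

\section{Matching edges of size at most two}\label{sec:small}

The $2$-edges form a multigraph, so a sharper tool is available. By Edmonds' theorem \cite{edmonds}, a fractional matching $y$ of a multigraph is a convex combination of matchings if every odd set $W$ of at least three vertices spans total weight at most $(|W|-1)/2$. In this section $\varphi_u$ denotes $\varphi_2(u)$.

\begin{lemma}\label{lem:pairs}
There is a random matching of $2$-edges that contains each $2$-edge $e=uv$ with probability
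$$y_e:=\frac{x_e}{\max\{\varphi_u,\ \varphi_v,\ \frac34(\varphi_u+\varphi_v)\}}.$$
\end{lemma}

\begin{proof}
Since $y_e\leq x_e/\varphi_u$ for each end $u$ of $e$, the weighting $y$ is a fractional matching. Also $y_e\leq\frac13x_e(1/\varphi_u+1/\varphi_v)$. So a set $W$ spans weight at most $|W|/3$, which is at most $(|W|-1)/2$ when $|W|\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $M$ be a $3$-good random matching, which exists by Proposition \ref{prop:step}. Independently of $M$, let $M'$ be a random matching as in Lemma \ref{lem:pairs}. Put $\beta=a_3/(1-\tau_3)=\frac{45}{98}$. Then $M$ contains each $3$-edge $f$ with probability at most $\beta x_f$, and each larger edge $f$ with probability at most $\frac13x_f$. Note that $\frac13<\beta<\frac12$.

Let $c=1/(3\beta)=\frac{98}{135}$, and for $0\leq z<1$ define $\rho(z)=\max\{0,\,1-c/(1-z)\}$. Then
\begin{equation}\label{eq:rho}
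\rho(z)\leq\tfrac{37}{135}<\tfrac5{18}\qquad\textrm{and}\qquad z\rho(z)\leq(1-\sqrt c)^2<\tfrac1{45}.
\end{equation}
Indeed, $z-\frac{cz}{1-z}=1+c-(1-z)-\frac c{1-z}\leq1+c-2\sqrt c$, and the last inequality in (\ref{eq:rho}) reduces to $230^2<4\cdot98\cdot135$.

Call a $2$-edge $e=uv$ {\em unbalanced}, with {\em light end} $u$, if $\varphi_u<\varphi_v/3$. Each such edge of $M'$ marks its light end with probability $\varphi_v\rho(\varphi_u)$, independently of everything else. We evict from $M$ every $3$-edge that contains a marked vertex. We then add every edge of $M'$ that is disjoint from the remaining edges of $M$.

An unbalanced edge has $y_e=x_e/\varphi_v$, so a light end $u$ is marked with probability at most $\varphi_u\rho(\varphi_u)$. By (\ref{eq:rho}), a $3$-edge $f$ contains a marked vertex with probability at most $\min\{\frac5{18}\sigma(f),\frac1{15}\}=k_f$. The marks are independent of $M$, so $f$ remains with probability at least $a_3x_f$.

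Now let $e=uv$ be a $2$-edge with $\varphi_u\leq\varphi_v$, and condition on $e\in M'$. There are two cases.

\vspace{.5em}\noindent{\bf Case 1}: $e$ is not unbalanced.

Here $y_e=\frac43x_e/(\varphi_u+\varphi_v)$. The conditional probability that $e$ is added is at least
$$1-\beta(1-\varphi_u)-\beta(1-\varphi_v)\ \geq\ \tfrac12(\varphi_u+\varphi_v).$$

\vspace{.5em}\noindent{\bf Case 2}: $e$ is unbalanced.

Here $y_e=x_e/\varphi_v$. Write $\rho=\rho(\varphi_u)$. The definition of $\rho$ gives $\beta(1-\varphi_v\rho)\geq\beta(1-\rho)\geq\frac13$ and $\beta(1-\varphi_u)(1-\rho)\leq\frac13$. So the conditional probability that a remaining edge of $M$, of any size, covers $u$ is at most
$$(1-\varphi_u)\beta(1-\varphi_v\rho)\ \leq\ \beta(1-\varphi_v)+\tfrac13\varphi_v.$$
The conditional probability that $e$ is added is therefore at least
$$1-2\beta(1-\varphi_v)-\tfrac13\varphi_v\ \geq\ \tfrac23\varphi_v.$$

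\vspace{.5em}
In both cases $e$ is added with probability at least $\frac23x_e$. After thinning, every edge $e$ of size at least two has probability exactly $a_{|e|}x_e\leq x_e$. Each vertex $u$ is now uncovered with some probability $b_u\geq\varphi_1(u)$. When $u$ is uncovered we add at most one $1$-edge at $u$, choosing $e$ with probability $x_e/b_u$. This completes the proof.
\end{proof}

\noindent{\bf Remark:} The loss at size four can be confined to $4$-edges that meet an edge of size three or five. Call the other $4$-edges {\em free}, and give each of them the conjectured probability $\frac4{13}x_e$. In the step $r=4$ we take $A=\frac4{13}$, and the proof of Lemma \ref{lem:nonstar} applies with $q_e=Q_e=\frac4{13}$. In Lemma \ref{lem:star}, a free edge may use $a_6=\frac6{31}$ in place of $\beta$. We may therefore take $(q_e,Q_e)=(\frac4{13},\frac{13}{31})$ for free edges and $(\frac27,\frac27)$ for the rest, and (ii) holds because $\frac{14}{13}+\frac{62}{91}<2$. Free edges play no part in the step $r=3$, and the present section needs only $\frac4{13}\leq\frac13$.

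\section{Conclusion}\label{sec:conc}

The extremal examples for Conjecture \ref{con:fks} are projective planes, yet these are handled exactly by Lemma \ref{lem:nonstar}. The remaining difficulty lies with stars. Suppose that the $r$-edges at a vertex have total weight $1$, and that their other vertices are almost saturated by $(r+1)$-edges. If the larger edges are chosen first, and nothing is known about them beyond their probabilities, then we need
$$a_r+(r-1)a_{r+1}\leq1.$$
For the conjectured values the left side exceeds $1$ by $2(r-1)/(r^4+r^2+1)$. Evictions repair this, but the surplus that pays for them enlarges the excess, and our estimates control this feedback only for $r=2$ and $r\geq5$. The value $a_4=\frac27$ gives equality above for both $r=3$ and $r=4$, which is why a single exceptional size suffices.

Edges of size two were easier because Lemma \ref{lem:pairs} let us choose them independently of the larger edges. We would like to know whether that lemma extends to hypergraphs.

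\begin{question}
Let $x$ be a positive weighting of the edges of an $r$-uniform hypergraph, and let $\varphi_u=\sum_{e\ni u}x_e$. Is there a random matching that contains each edge $e$ with probability
$$x_e\Big/\max\Big\{\max_{u\in e}\varphi_u,\ \ \frac{g(r)}r\sum_{u\in e}\varphi_u\Big\}\,?$$
\end{question}

Our proof uses maximum stable sets, so it does not give an efficient algorithm. It would also be interesting to find a matching as in Theorem \ref{thm:cor} in polynomial time, as can be done in the uniform case \cite{chanlau}.

\begin{thebibliography}{99}

\bibitem{aaz} G.~Anegg, H.~Angelidakis, and R.~Zenklusen. Simpler and stronger approaches for non-uniform hypergraph matching and the F\"uredi, Kahn, and Seymour conjecture. In {\em Symposium on Simplicity in Algorithms (SOSA)}, 2021.

\bibitem{bh} N.~Bansal and D.~G. Harris. Some remarks on hypergraph matching and the F\"uredi--Kahn--Seymour conjecture. {\em Random Structures \& Algorithms}, 62, 2023.

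\bibitem{bssx} B.~Brubach, K.~A. Sankararaman, A.~Srinivasan, and P.~Xu. Algorithms to approximate column-sparse packing problems. {\em ACM Transactions on Algorithms}, 16, 2020.

\bibitem{chanlau} Y.~H. Chan and L.~C. Lau. On linear and semidefinite programming relaxations for hypergraph matching. {\em Mathematical Programming}, 135:123--148, 2012.

\bibitem{edmonds} J.~Edmonds. Maximum matching and a polyhedron with $0,1$-vertices. {\em J. Res. Nat. Bur. Standards}, 69B:125--130, 1965.

\bibitem{ek} K.~Edwards and A.~D. King. A superlocal version of Reed's Conjecture. arXiv:1208.5188, 2012.

\bibitem{furedi} Z.~F\"uredi. Maximum degree and fractional matchings in uniform hypergraphs. {\em Combinatorica}, 1:155--162, 1981.

\bibitem{fks} Z.~F\"uredi, J.~Kahn, and P.~D. Seymour. On the fractional matching polytope of a hypergraph. {\em Combinatorica}, 13:167--180, 1993.

\bibitem{king} A.~D. King. {\em Claw-free graphs and two conjectures on $\omega$, $\Delta$, and $\chi$}. PhD thesis, McGill University, 2009.

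\bibitem{mr} M.~Molloy and B.~Reed. {\em Graph Colouring and the Probabilistic Method}, Chapter 21. Springer, 2002.

\bibitem{reed} B.~Reed. $\omega$, $\Delta$, and $\chi$. {\em Journal of Graph Theory}, 27:177--212, 1998.

\bibitem{shannon} C.~E. Shannon. A theorem on coloring the lines of a network. {\em J. Math. Phys.}, 28:148--151, 1949.

\end{thebibliography}

\end{document}
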